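\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{facts}[theorem]{Facts}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{convention}[theorem]{\bf Convention}
\newtheorem{notation}[theorem]{\bf Notation}
\newtheorem{openquestions}[theorem]{\bf Open questions}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\triangleright}
\newcommand{\sol}{\operatorname{sl}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Permutation groups of square-free solutions]{Permutation groups of square-free solutions of the Yang--Baxter equation}
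\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang--Baxter equation, permutation group, brace, solvable length}
\subjclass[2020]{Primary 16T25, 20D15, 20B25}

\begin{abstract}
Gateva-Ivanova and Cameron asked which permutation groups are defined by square-free solutions of the Yang--Baxter equation. We prove two restrictions, valid for all finite square-free solutions, whether retractable or not.

For every prime $p$ we exhibit a finite $p$-group which is not even a homomorphic image of the group of such a solution. It follows that almost all $p$-groups, in the sense of Helleloid and Martin with long lower $p$-series, are never induced on an orbit. We also show that the solvable length of the permutation group is bounded in terms of its rank alone. For arbitrary finite involutive solutions we find the optimal correction term, which is doubly logarithmic in the order of the diagonal map.
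\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A linear operator $R$ on $V\otimes V$ satisfies the Yang--Baxter equation if
\[R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}\]
on $V\otimes V\otimes V$. Drinfeld \cite{Dr} proposed the study of the solutions induced by a map $r:X\times X\to X\times X$, where $X$ is a basis of $V$. When $r$ is involutive and nondegenerate, it determines a structure group $G(X,r)$ and a quotient $\Gcal(X,r)$ of it which permutes $X$, see \cite{ESS,GV}. The solution is \emph{square-free} if $r(x,x)=(x,x)$ for all $x$.

The first open question of Gateva-Ivanova and Cameron \cite[Section 2]{GC} asks which permutation groups have the form $\Gcal(X,r)$ with $(X,r)$ square-free. For finite $X$ with $|X|>1$, such a group is solvable \cite{ESS} and intransitive \cite{R05}. All finite abelian groups occur, as do iterated wreath products built from them \cite{GC}. Hence every finite solvable group occurs as a \emph{subgroup}. The finer structure theory of \cite{GC} concerns multipermutation solutions, and it was conjectured in \cite{GI04} that all finite square-free solutions are of this kind. Vendramin \cite{Ve} disproved the conjecture.

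In this paper we obtain restrictions which need no hypothesis on retracts. They concern the homomorphic images of $\Gcal(X,r)$ and its solvable length, and both fail for general involutive solutions. They are necessary conditions; we do not obtain a complete list of the groups which occur.

The paper is arranged as follows. Section \ref{prelim} collects the facts we need about solutions and braces.

Section \ref{images} deals with homomorphic images. Theorem \ref{thmA} gives, for each prime $p$, an explicit group of order $p^{219}$ and rank $3$ onto which $G(X,r)$ cannot be mapped when $(X,r)$ is finite and square-free. Corollary \ref{almostall} extends this to almost all $p$-groups with long lower $p$-series. Solvable groups which are not \emph{isomorphic} to the permutation group of any involutive solution were found by Bachiller \cite{Ba}, and recently by Gong \cite{Go} and by Cascella and Vendramin \cite{CV}. Those arguments study brace structures on the group itself, and a group quotient need not inherit such a structure. To our knowledge, no restriction on the finite images beyond solvability was known, even in the square-free case. Our proof shows that an epimorphism would define an invariant ordering along a finite cycle.

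Section \ref{rank} deals with solvable length. For square-free solutions it was bounded in \cite[Section 7]{GC} by the multipermutation level; see also \cite{GI18}. Theorem \ref{thmB} bounds it, for every finite square-free solution, by a function of the rank of $\Gcal(X,r)$. The theorem covers all finite involutive solutions, with an extra term depending on the order of the diagonal map. That map was previously used to prove decomposability \cite{R05,CMS,LRV}. We borrow cabling from \cite{R05,LRV}, the idea of differentiating a brace from \cite{R14,SS}, and a trace argument from the theory of complete left-symmetric algebras \cite{Au,He,Se}.

Section \ref{examples} shows that both restrictions fail for multipermutation solutions which are not square-free, and that the extra term in Theorem \ref{thmB} is optimal.

\section{Preliminaries on solutions and braces}\label{prelim}

\begin{convention}
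A \emph{solution} is a nondegenerate involutive set-theoretic solution $(X,r)$. The first component of $r(x,y)$ is written $\Lcal_x(y)=x\la y$. The group $G=G(X,r)$ is generated by $X$, with relations $xy=zt$ whenever $r(x,y)=(z,t)$. Its quotient $\Gcal=\Gcal(X,r)$ is generated by the permutations $\Lcal_x$. The \emph{diagonal map} is the permutation $T(x)=\Lcal_x^{-1}(x)$. It is the identity exactly when $(X,r)$ is square-free.

We write $\sol(H)$ for the solvable length of a group $H$. The \emph{rank} of a finite group is the least $\rho$ such that every subgroup has a generating set of at most $\rho$ elements.
\end{convention}

\begin{facts}[{\cite[Section 2]{GC}, \cite{R05}}]
Let $(X,r)$ be square-free, and let $x,y,z\in X$. Then
\begin{align}
(x\la y)\la(x\la z)&=(y\la x)\la(y\la z),\label{cycle}\\
(x\la y)\la x&=y\la x,\label{cyclic}\\
(x\la y)\,x&=(y\la x)\,y\quad\text{in }G.\label{rel}
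\end{align}
\end{facts}

A \emph{brace} \cite{R07} is a group $B$ with an abelian group operation $+$ such that $gh=g+\lambda_g(h)$, where $\lambda$ is a homomorphism from $B$ to $\operatorname{Aut}(B,+)$. A $\lambda$-invariant additive subgroup $I$ is a subbrace, and $gI=g+I$. This applies to all characteristic subgroups of $(B,+)$. If $I$ is finite and additively generated by a $\lambda$-invariant set $Y$, then $Y$ also generates $I$ multiplicatively, since $y+g=y\,\lambda_y^{-1}(g)$.

\begin{facts}[\cite{R07,CJO,LRV}]\label{bracefacts}
Let $(X,r)$ be a finite solution.
\begin{enumerate}
\item $\Gcal$ is a brace, additively generated by the $\Lcal_x$, and $\lambda_g(\Lcal_x)=\Lcal_{g(x)}$.
\item For $k\geq1$ one has $k\Lcal_x=\Lcal_x\Lcal_{T(x)}\cdots\Lcal_{T^{k-1}(x)}$. Hence $(k\Lcal_x)^{-1}(x)=T^k(x)$.
\item The permutations $k\Lcal_x$ are the left actions of a solution on $X$, the \emph{$k$-cabling}. It has permutation group $k\Gcal$ and diagonal map $T^k$.
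\end{enumerate}
\end{facts}

\section{Homomorphic images of $G(X,r)$ and $\Gcal(X,r)$}\label{images}

Fix a prime $p$. Let $D$ be the quaternion division algebra over $\Q_p$, with conjugation $u\mapsto\bar u$ and with valuation $v$ normalised by $v(p)=1$. For integers $k\geq2$ put
\[U_k=\{u\in D\mid u\bar u=1,\ v(u-1)\geq k\},\qquad U=U_2,\qquad P=U/U_{75}.\]
The group $U$ is a uniform pro-$p$ group of dimension $3$ (see \cite{DDMS} for this notion). Each $U_k/U_{k+1}$ is elementary abelian of order $p^3$, and commutators of $U_j$ with $U_k$ lie in $U_{j+k}$. So $P$ has order $p^{219}$, rank $3$, nilpotency class at most $37$ and lower $p$-length at most $73$.

\begin{theorem}\label{thmA}
Let $(X,r)$ be a square-free solution which is finite or, more generally, in which every cycle of every $\Lcal_x$ is finite. Then $P$ is not a homomorphic image of $G(X,r)$, and hence not of $\Gcal(X,r)$.
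\end{theorem}

In particular, no group which maps onto $P$ is induced by $\Gcal(X,r)$ on an invariant subset of $X$.

\begin{corollary}
If $(X,r)$ is any finite solution and $\Gcal(X,r)$ maps onto $P$, then $p$ divides the order of $T$.
\end{corollary}

\begin{corollary}\label{almostall}
Consider the isomorphism classes of $p$-groups minimally generated by $d$ elements and of lower $p$-length at most $n$. The proportion of them which are images of $G(X,r)$, for some finite square-free $(X,r)$, tends to $0$ as $d\to\infty$ with $n\geq74$ fixed. It also tends to $0$ as $n\to\infty$ with $d\geq5$ fixed.
\end{corollary}

\subsection{Computations with pairs and triples}

Let $(X,r)$ be as in Theorem \ref{thmA}. Part (1) of the next lemma is the cyclic condition of \cite{GI04}.

\begin{lemma}\label{pair}
Let $x,y\in X$, and put $x_i=\Lcal_y^i(x)$, $y_j=\Lcal_x^j(y)$ for $i,j\in\Z$.
\begin{enumerate}
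\item $y_j\la x_i=x_{i+1}$ and $x_i\la y_j=y_{j+1}$. Hence $x_{i+1}y_j=y_{j+1}x_i$ in $G$.
\item In $G$, the element $y_1y^{-1}$ commutes with $x_1x^{-1}$ and with its conjugates by $x$ and by $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both sequences are periodic, so we may take $i,j\geq0$. Suppose that $x_i\la y_j=y_{j+1}$ for all $j$, as holds for $i=0$. Repeated use of \eqref{cyclic} gives $y_j\la x_i=y\la x_i=x_{i+1}$. Then
\[x_{i+1}\la y_j=(y_j\la x_i)\la y_j=x_i\la y_j=y_{j+1},\]
which completes the induction. The relation in $G$ is \eqref{rel}.

(2) Let $w$ be a group word in the $x_i$ with exponent sum $e$, and obtain $w^+$ by adding $1$ to all indices. By (1), $w^+y_j=y_{j+e}w$. For $e=0$ this says that $y_jwy_j^{-1}=w^+$, independently of $j$. So the words of exponent sum $0$ form a subgroup which is normalised by $x$ and $y$ and centralised by $y_1y^{-1}$.
\end{proof}

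Write $\delta(x,y)=\delta(y,x)$ for the element \eqref{rel} of $G$, and put
\begin{equation}\label{cube}
\Delta(x,y,z)=\delta(x\la y,x\la z)\,x=\bigl((x\la y)\la(x\la z)\bigr)\,\delta(x,y).
\end{equation}
The first expression is symmetric in $y,z$. By \eqref{cycle}, the second is symmetric in $x,y$. Thus $\Delta$ is symmetric in all three arguments. We call the first expression the \emph{expansion at $x$}.

\subsection{Computations with quaternions}

\begin{notation}
For $s,t\in D$ put $[s,t]=st-ts$ and $s^\circ=(s-\bar s)/2$. Write $s\approx t$ if $v(s-t)\geq v(t)+2$. This is an equivalence relation, and $us\approx s\approx su$ for $u\in U$. For $u,w\in U$ put
\[\omega(u)=v(u-1),\qquad c(u,w)=v([u,w])\geq\omega(u)+\omega(w).\]
Thus $u$ and $w$ commute modulo $U_k$ exactly when $c(u,w)\geq k$.
\end{notation}

Since $s-s^\circ$ and $(s^\circ)^2$ are central, $[t,s]=[t,s^\circ]$ anticommutes with $s^\circ$. For $u\in U$ we have $2u^\circ=u^{-1}(u-1)(u+1)$, so $v(u^\circ)=\omega(u)$.

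\begin{lemma}\label{quat}
Let $u,w,z\in U$.
\begin{enumerate}
\item If $s,t\in D$ anticommute, $s'\approx s$ and $t'\approx t$, then $v([s',t'])=v(2)+v(s)+v(t)$.
\item $c(z,uzu^{-1})=v(2)+\omega(z)+c(u,z)$.
\item If $z\neq1$, then $c(u,w)\geq\min\{c(u,z),c(w,z)\}-\omega(z)-1$.
\item $c(u^j,w)=v(j)+c(u,w)$ for every nonzero integer $j$.
\item $U/U_6$ is not abelian.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The difference $[s',t']-2st$ has valuation at least $v(st)+2$, and $v(2)\leq1$.

(2) We have $[z,uzu^{-1}]=[z^\circ,[u,z]u^{-1}]$. Apply (1) with $s=z^\circ$ and $t=[u,z]$.

(3) Put $u'=[u,z](2z^\circ)^{-1}$ and $w'=[w,z](2z^\circ)^{-1}$. Their valuations are positive, and are at least the claimed bound. The element $u-u'=(u+z^\circ u(z^\circ)^{-1})/2$ commutes with $z^\circ$, and so does $w-w'$. Both therefore lie in the field $\Q_p(z^\circ)$ and commute with each other. Hence $[u,w]=[u',w]+[u,w']-[u',w']$, which gives the bound.

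(4) The element $(u^j)^\circ$ is a scalar multiple of $u^\circ$, and $\omega(u^j)=v(j)+\omega(u)$ by the binomial theorem.

(5) Choose nonzero anticommuting pure quaternions $s,t$. One of $s,t,st$ has integral valuation, so after renaming and scaling we may assume $v(s)=2$ and $2\leq v(t)\leq5/2$. The elements $s+\sqrt{1+s^2}$ and $t+\sqrt{1+t^2}$, with square roots near $1$, lie in $U$. Their ring commutator $2st$ has valuation less than $6$.
\end{proof}

\subsection{Proofs of the theorem and its corollaries}

Suppose that $f:G\to P$ is an epimorphism. Let $g:G\to U/U_{18}$ be its reduction.

\begin{lemma}\label{dichotomy}
If $x,y\in X$ and $g(x),g(y)$ do not commute, then exactly one of the equalities $g(y\la x)=g(x)$ and $g(x\la y)=g(y)$ holds.
\end{lemma}

\begin{proof}
By \eqref{rel} they cannot both hold. Suppose that neither does. Let $a,b,z,z'\in U$ lift the images under $f$ of $x,y,x_1x^{-1},y_1y^{-1}$, so that $\omega(z),\omega(z')<18$. By Lemma \ref{pair}, $z'$ commutes modulo $U_{75}$ with $z$, $aza^{-1}$ and $bzb^{-1}$. Lemma \ref{quat}(3) gives $c(z,aza^{-1})>56$, and part (2) then gives $c(a,z)>37$. Likewise $c(b,z)>37$. Part (3) now gives $c(a,b)>18$, a contradiction.
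\end{proof}

Write $x\succ y$ if $g(x),g(y)$ do not commute and $g(y\la x)=g(x)$. By \eqref{rel},
\begin{equation}\label{dom}
x\succ y\ \Longrightarrow\ g(x\la y)=g(x)g(y)g(x)^{-1},\quad g(\delta(x,y))=g(x)g(y).
\end{equation}
In particular, whenever $g(x),g(y)$ do not commute, $g(\delta(x,y))$ is their product in one of the two orders.

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{quat}(5) there are $x,y\in X$ whose images have lifts $a,b\in U$ with $c(a,b)<6$. We may assume $x\succ y$. Note that $\omega(b)<4$. Put
\[y_j=\Lcal_x^j(y),\qquad b_j=a^jba^{-j},\qquad\gamma=v(2)+\omega(b)+c(a,b)<11.\]
By Lemma \ref{pair}, $y_j\la x=y\la x$ and $(y\la x)y_j=y_{j+1}x$. So $b_j$ lifts $g(y_j)$, and $x\succ y_j$ for all $j$.

Call integers $i,j$ \emph{separated} if $i\not\equiv j\pmod{p^2}$. For separated $i,j$, Lemma \ref{quat}(2),(4) gives
\begin{equation}\label{gamma}
c(b_i,b_j)=\gamma+v(i-j)\in\{\gamma,\gamma+1\}.
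\end{equation}
This is less than $12$, so exactly one of $y_i\succ y_j$ and $y_j\succ y_i$ holds. The congruences between elements of $U$ below are modulo $U_{18}$.

\medskip
\textbf{Step 1.} \emph{If $i,j$ are separated and $y_i\succ y_j$, then $y_{i+1}\succ y_{j+1}$.}

Otherwise $y_{j+1}\succ y_{i+1}$. Expanding at $x$, we see that $g(\Delta(x,y_i,y_j))$ is represented by $b_{j+1}b_{i+1}a=ab_jb_i$. Expanding at $y_j$, we see that it is represented by $ab_ib_j$ or by $b_iab_j$. The first alternative contradicts \eqref{gamma}. In the second, $b_i$ commutes with $ab_j$ modulo $U_{18}$. But
\[[b_i,ab_j]=[b_i,a]b_j+a[b_i,b_j]\]
has valuation $c(a,b)<6$, because $\gamma>c(a,b)$.

\medskip
\textbf{Step 2.} \emph{There are no pairwise separated $i,j,k$ with $y_i\succ y_j\succ y_k\succ y_i$.}

Suppose there are. Call these elements $z_1,z_2,z_3$, and call $b_i,b_j,b_k$ respectively $u_1,u_2,u_3$. Read the new indices modulo $3$. By \eqref{dom}, the images of $z_n\la z_{n-1}$ and $z_n\la z_{n+1}$ are represented by $u_{n-1}$ and $u_nu_{n+1}u_n^{-1}$. These do not commute modulo $U_{18}$. Indeed, their ring commutator differs from $[u_{n-1},u_{n+1}]$ by $[u_{n-1},[u_n,u_{n+1}]u_n^{-1}]$, which has valuation at least $\gamma+2$. Expansion at $z_n$ therefore shows that $g(\Delta(z_1,z_2,z_3))$ is represented by one of
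\[\Sigma_n=u_{n-1}u_nu_{n+1},\qquad\Theta_n=u_nu_{n+1}u_n^{-1}u_{n-1}u_n.\]
A congruence $\Sigma_n\equiv\Theta_{n-1}$ would make $u_{n+1}$ and $u_{n-1}$ commute modulo $U_{18}$. So if some $\Sigma_n$ is a representative, then $\Sigma_{n-1}$ is one too. This leaves two cases.

\textbf{Case a.} $\Sigma_1\equiv\Sigma_2\equiv\Sigma_3$. Then $u_1$ and $u_3$ commute modulo $U_{18}$ with $z=u_1u_2u_3$. Since $u_n-1\approx b-1$, the element $z-1$ differs from $3(b-1)$ by a term of valuation at least $\omega(b)+2$. Thus $\omega(z)=v(3)+\omega(b)<5$. Lemma \ref{quat}(3) gives $c(u_1,u_3)>12$, contrary to \eqref{gamma}.

\textbf{Case b.} $\Theta_1\equiv\Theta_2\equiv\Theta_3$. Put $w=u_2^{-1}u_1u_2u_1^{-1}$. Then $\Theta_1=u_2wu_3u_1$ and $\Theta_2=u_2u_3wu_1$, so $c(u_3,w)\geq18$. On the other hand, $w-1\approx[u_1,u_2]$, and $[u_1,u_2]$ anticommutes with $u_1^\circ$. Also $u_3^\circ\approx u_1^\circ$, since $u_1$ and $u_3$ are conjugate in $U$. Lemma \ref{quat}(1) gives
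\[c(u_3,w)=v(2)+\omega(b)+c(u_1,u_2)<17,\]
a contradiction.

\medskip
\textbf{Step 3.} Let $\Pi$ be the set of integers $d$, not divisible by $p^2$, with $y_0\succ y_d$. By Step 1, for separated $i,j$ we have $y_i\succ y_j$ exactly when $j-i\in\Pi$. In particular, if $p^2\nmid d$, then exactly one of $d,-d$ lies in $\Pi$. By Step 2, if $d,e\in\Pi$ and $p^2\nmid d+e$, then $d+e\in\Pi$.

Choose $\epsilon=\pm1$ in $\Pi$. Then $2\epsilon\in\Pi$. Adding $\epsilon$ repeatedly, and adding $2\epsilon$ to pass each multiple of $p^2$, we find that $\epsilon d\in\Pi$ for every positive $d$ not divisible by $p^2$. Let $N$ be a positive multiple of $p^2$ which is a period of $(y_j)$. Then $y_0\succ y_{\epsilon(N-1)}=y_{-\epsilon}$, so $-\epsilon\in\Pi$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of the corollaries]
Suppose that the order $k$ of $T$ is prime to $p$. Then $k\Gcal$ has index prime to $p$ in $\Gcal$, so an epimorphism $\Gcal\to P$ remains surjective on $k\Gcal$. By Facts \ref{bracefacts}(3), $k\Gcal$ is the permutation group of a square-free solution, contrary to the theorem.

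For Corollary \ref{almostall}, let $F_i$ be the lower $p$-series of the free group $F$ of rank $d$, and put $d_i=\dim F_i/F_{i+1}$. Suppose $n\geq10$ and $d\geq5$. By \cite[Theorems 1.2 and 1.3]{HM}, the proportion of our groups which are not of the form $F/N$ with $N\leq F_n$ is at most
\[C_p^{\,n}\,p^{\,d_{n-1}-d_n/4+d^2},\]
where $C_p$ depends only on $p$. By the formula for $d_i$ in \cite[Section 3]{HM}, this tends to $0$ in both limits. For $n\geq74$, every remaining group maps onto $F/F_n$, and hence onto $P$.
\end{proof}

\section{Solutions with permutation group of bounded rank}\label{rank}

For a finite solution, let $\nu=\nu(X,r)$ be the largest exponent in the prime factorisation of the order $|T|$ of $T$, with $\nu=0$ if $|T|=1$. Thus $\nu\leq\log_2|T|$.

\begin{theorem}\label{thmB}
There is a function $F$ such that every finite solution whose permutation group has rank at most $\rho$ satisfies
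\[\sol(\Gcal(X,r))\leq F(\rho)+\log_2(\nu+1).\]
In particular, $\sol(\Gcal(X,r))\leq F(\rho)$ if $(X,r)$ is square-free.
\end{theorem}

\begin{remark}
The kernel of $G\to\Gcal$ is abelian, so $\sol(G)$ exceeds the bound by at most one. The dependence on $\rho$ is needed, since the square-free solutions of \cite[Section 9]{GC} have unbounded solvable length.
\end{remark}

The main step is a statement of Lie--Kolchin type which is uniform in $p$.

\begin{proposition}\label{LK}
Let $B$ be a brace of $p$-power order whose additive group can be generated by $d\geq1$ elements. Suppose that $B$ is additively generated by a $\lambda$-invariant set $Y$ with $\lambda_y(y)=y$ for all $y\in Y$. Then the derived subgroup of the multiplicative group $p^{d+2}B$ has nilpotency class bounded in terms of $d$ alone.
\end{proposition}

\subsection{Left-symmetric algebras}

Let $L_a$ and $R_a$ denote left and right multiplication in a nonassociative algebra. The algebra is \emph{left-symmetric} if $[L_a,L_b]=L_{ab-ba}$ for all $a,b$. Equivalently,
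\begin{equation}\label{LR}
[L_a,R_b]=R_{ab}-R_bR_a.
\end{equation}
In this case $ab-ba$ is a Lie bracket and $L$ is a representation.

\begin{lemma}\label{null}
For each $d$ there are positive integers $C$ and $K$ with the following property. Let $W$ be a left-symmetric algebra over a commutative ring, with a basis $e_1,\dots,e_n$ such that $n\leq d$ and $e_ie_i=0$ for all $i$. In the unital associative algebra generated by the $L_a$, let $I$ be the ideal generated by all commutators. Then $CI^K=0$.
\end{lemma}

\begin{proof}
First let the base ring be $\mathbb C$. If $ee=0$, then $[L_e,R_e]=-R_e^2$ by \eqref{LR}. Hence $\tr R_e^j=0$ for all $j\geq2$, and $R_e$ is nilpotent. Applying this to the basis, we get $\tr R_a=0$ for every $a$.

The argument now follows the classical one, see \cite{He,Se}. By \eqref{LR}, $\tr(R_aR_b^{j+1})=\tr(R_{ab}R_b^j)$. By induction all these traces vanish, so every $R_b$ is nilpotent. Let $\mathfrak s$ be a Levi subalgebra of the Lie algebra $W$. The inclusion $\mathfrak s\to W$ is a $1$-cocycle for $L$. By Whitehead's lemma there is $b\in W$ with $a=ab$ for all $a\in\mathfrak s$. Since $R_b$ is nilpotent, $\mathfrak s=0$. By Lie's theorem the $L_a$ are simultaneously triangular, so $I^n=0$.

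Now let $Z$ be the polynomial ring over $\Z$ in $n^3$ structure constants, modulo the equations expressing left-symmetry and $e_ie_i=0$. Consider the universal algebra over $Z$, and let $\mathfrak a\subseteq Z$ be the ideal generated by the matrix entries of the elements of $I^n$. Every homomorphism $Z\to\mathbb C$ kills $\mathfrak a$. By the Nullstellensatz, $\mathfrak a^j\otimes\Q=0$ for some $j$. As $Z$ is Noetherian, $C\mathfrak a^j=0$ for some positive integer $C$. Thus $CI^{nj}=0$ over $Z$, and hence after every specialisation. Finally choose constants which serve for all $n\leq d$.
\end{proof}

\subsection{Computations in a brace of prime power order}

Let $B,Y,d$ be as in Proposition \ref{LK}. Put
\[E_i=\{\varphi\in\operatorname{End}(B,+)\mid\varphi(B)\subseteq p^iB\}.\]
These are ideals, with $E_iE_j\subseteq E_{i+j}$ and $pE_i\subseteq E_{i+1}$.

For $y\in Y$ we have $y^k=ky$, so the elements $y^{p^m}$ generate the multiplicative group $p^mB$. Since $\lambda_y$ is unipotent on $B/pB$, we have $\lambda_y^{p^d}\in1+E_1$. Taking $p$th powers gives $\lambda(p^{d+m}B)\subseteq1+E_m$. From $g=g'\lambda_{g'}^{-1}(g-g')$ we conclude that
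\begin{equation}\label{lip}
g-g'\in p^{d+m}B\ \Longrightarrow\ \lambda_g-\lambda_{g'}\in E_m.
\end{equation}

Put $\varphi_y=\lambda_y^{p^{d+2}}\in1+E_2$. In the ring generated by the $\varphi_y$, let $J$ be the ideal generated by all commutators. Then $J\subseteq E_1$. With $C,K$ from Lemma \ref{null}, put $\kappa=(K+1)d^2+2K$.

\begin{lemma}\label{layer}
Let $a\geq0$ and $h\geq12(a\kappa+C+2)$. If $V=p^aB/p^{a+h}B$ is free over $\Z/p^h$, then $J^{4K}V=0$.
\end{lemma}

\begin{proof}
Put $A=p^aB$, $\ell=\lfloor h/3\rfloor-1$ and $W=A/p^\ell A$. By Nakayama's lemma, $V$ has a basis $e_1,\dots,e_n$ coming from $p^aY$, with $n\leq d$. Lift the matrix of $\varphi_y$ on $V$ to $1+p^2M_n(\Z_p)$, and write the lift as $\exp(p^2M_y)$ with $M_y\in M_n(\Z_p)$.

\medskip
\textbf{Step 1.} \emph{A bilinear product on $W$.}

Let $\ell<m\leq h-\ell$. By \eqref{lip}, for $u\in A$ there is a unique matrix $L_u$ modulo $p^\ell$ such that, on $V$,
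\begin{equation}\label{deriv}
\lambda_{p^{d+m}u}\equiv1+p^mL_u\pmod{p^{m+\ell}}.
\end{equation}
If $g=p^{d+m}u$ and $g'=p^{d+m}u'$, then
\[gg'-(g+g')=(\lambda_g-1)g'\in p^{d+2m}B.\]
So $\lambda_{g+g'}\equiv\lambda_g\lambda_{g'}$ modulo $E_{2m}$, and $u\mapsto L_u$ is additive. For $u=p^ay$, the left side of \eqref{deriv} is the reduction of $\exp(p^{m+a}M_y)$, which is congruent to $1+p^{m+a}M_y$ modulo $p^{2m-1}$. Therefore
\begin{equation}\label{LM}
L_{p^ay}\equiv p^aM_y\pmod{p^\ell}.
\end{equation}
Since $p^aY$ generates $A$ additively, $L$ does not depend on $m$. It factors through $W$ and defines a bilinear product $u\cdot u'=L_uu'$ there. As $\lambda_y$ fixes $p^ay$, we have $e_i\cdot e_i=0$.

\medskip
\textbf{Step 2.} \emph{The product is left-symmetric.}

Take $m=\ell+1$. Then $2m+\ell\leq h$, so \eqref{deriv} is available for both $m$ and $2m$. With $g,g'$ as above, write
\[\lambda_g(u')=u'+p^ms,\qquad\lambda_{g'}(u)=u+p^ms',\qquad s,s'\in A.\]
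Since $V$ is free, $s$ and $s'$ represent $u\cdot u'$ and $u'\cdot u$ in $W$. Now $gg'-g'g=p^{d+2m}(s-s')$. Hence $gg'=g'gz$, where
\[z=p^{d+2m}w,\qquad w=\lambda_{g'g}^{-1}(s-s')\equiv s-s'\pmod{p^mA}.\]
Read the identity $[\lambda_g,\lambda_{g'}]=\lambda_{g'g}(\lambda_z-1)$ on $V$ modulo $p^{2m+\ell}$. It gives $[L_u,L_{u'}]=L_w=L_{u\cdot u'-u'\cdot u}$.

\medskip
\textbf{Step 3.} \emph{Removing the factor $p^a$.}

Let $\Lambda$ be the unital $\Z_p$-algebra generated by the $M_y$, and let $\widetilde J$ be its commutator ideal. The algebra $\Lambda/p\Lambda$ has dimension at most $d^2$, so it is spanned by words of length less than $d^2$ in the $M_y$. By Nakayama's lemma the same words span $\Lambda$. Thus $\widetilde J^K$ is spanned by products
\[w_0[M_{y_1},M_{z_1}]w_1\cdots[M_{y_K},M_{z_K}]w_K\]
which are homogeneous of degree at most $\kappa$. By \eqref{LM} and Lemma \ref{null},
\[Cp^{a\kappa}\widetilde J^K\subseteq p^\ell M_n(\Z_p).\]
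The exponent of $p$ in $C$ is at most $C$, and $\ell-a\kappa-C\geq h/4$. So $\widetilde J^{4K}\subseteq p^hM_n(\Z_p)$. Finally, $\exp(p^2M_y)\in\Lambda$, so $J$ acts on $V$ through $\widetilde J$.
\end{proof}

\subsection{Proofs of the proposition and the theorem}

\begin{proof}[Proof of Proposition \ref{LK}]
Let $p^{k_1}<\dots<p^{k_t}$ be the distinct orders of the cyclic factors of $(B,+)$, and put $k_0=0$. Then $t\leq d$. Put $q=1+12(\kappa+C+2)$. We show by induction that
\[J^{q^i}\subseteq E_{\max(k_i,1)}.\]
This holds for $i=0$. Assume it for some $i<t$, and put $a=k_i$, $h=k_{i+1}-k_i$. The module $p^aB/p^{a+h}B$ is free over $\Z/p^h$. If $h\geq12(a\kappa+C+2)$, then Lemma \ref{layer} gives $J^{q^i+4K}\subseteq E_{k_{i+1}}$, and $q^i+4K\leq q^{i+1}$. Otherwise $k_{i+1}\leq q\max(a,1)$, and we take the $q$th power of the inductive inclusion.

Thus $J^N=0$ for $N=q^d$. Put $H=p^{d+2}B$. Then $\lambda(H')\subseteq1+J$, so the $N$th term of the lower central series of $H'$ lies in $\ker\lambda$. For $s\in\ker\lambda$ one has $gsg^{-1}s^{-1}=(\lambda_g-1)s$. Hence the $2N$th term is trivial.
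\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The group $\Gcal$ is solvable \cite{ESS}, and its chief factors are vector spaces of dimension at most $\rho$. By Zassenhaus's theorem, a solvable linear group has solvable length bounded in terms of its degree. The intersection of the centralisers of the chief factors is the Fitting subgroup. (See \cite{Ro} for both facts.) So a term of the derived series, of index bounded in terms of $\rho$, is nilpotent. It therefore suffices to prove the bound for each Sylow subgroup.

Write $|\Gcal|=p^km$ with $k\geq1$ and $p\nmid m$. The subbrace $B=m\Gcal$ is a Sylow $p$-subgroup. Let $d$ be the least number of generators of $(B,+)$.

We first bound $d$. The subbrace $\Omega=\{b\in B\mid pb=0\}$ has order $p^d$, and acts faithfully on itself by affine maps. So it embeds in the unitriangular group of degree $d+1$ over $\mathbb F_p$. Put $t=\lceil\log_2(d+1)\rceil$. Then $\Omega$ has solvable length at most $t$ and exponent dividing $p^t$. Each factor of its derived series has at most $\rho$ generators, so $d\leq\rho t^2$. Thus $d$ is bounded in terms of $\rho$.

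Let $p^e$ be the $p$-part of $|T|$, so that $e\leq\nu$. The brace $p^eB=|T|m\Gcal$ is additively generated by the $\lambda$-invariant set of elements $y=|T|m\Lcal_x$. By Facts \ref{bracefacts}, such a $y$ fixes $x$, and hence $\lambda_y(y)=y$. Put $j=e+d+2$. Proposition \ref{LK}, applied to $p^eB$, bounds $\sol(p^jB)$ in terms of $d$.

It remains to descend from $B$ to $p^jB$. Define the ideals $E_i$ for $B$ as before. Since $B$ acts unipotently on $B/pB$, its $d$th derived subgroup satisfies $\lambda(B^{(d)})\subseteq1+E_1$. Hence $\lambda(B^{(d+i)})\subseteq1+E_{2^i}$. Take $i=\lceil\log_2j\rceil$. In the affine action of $B$ on the cosets of $p^jB$, the subgroup $B^{(d+i)}$ then acts by translations. So $B^{(d+i+1)}\subseteq p^jB$, and
\[\sol(B)\leq\sol(p^jB)+d+2+\log_2(d+2)+\log_2(\nu+1).\qedhere\]
\end{proof}

\section{Examples and further questions}\label{examples}

A finite nilpotent ring $X$ carries a multipermutation solution with $\Lcal_x(y)=(1+x)y$, see \cite{R07}. Both of our examples have this form.

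\begin{example}
\emph{The group $P$ is an image of the permutation group of a finite multipermutation solution.} Let $R\subset D$ be the sum of $p^2\Z_p$ and the set of pure quaternions of valuation at least $2$. Then $R^2\subseteq pR$, so $X=R/p^{75}R$ is a finite nilpotent ring. Its permutation group is the quotient of $1+R$ by a subgroup of $1+p^{73}R$. The map $u\mapsto u/\sqrt{u\bar u}$, with the square root taken in $1+p^2\Z_p$, is a homomorphism of $1+R$ onto $U$. It sends $1+p^{73}R$ into $U_{75}$, so $\Gcal(X,r)$ maps onto $P$.
\end{example}

\begin{example}
\emph{The term $\log_2(\nu+1)$ is optimal.} Let $p$ be odd, $k\geq2$ and $X=pM_2(\Z/p^{k+1})$. Then $\Gcal(X,r)\simeq1+pM_2(\Z/p^k)$ has rank $4$. For $i\geq1$, its $i$th derived subgroup consists of the matrices of determinant $1$ congruent to $1$ modulo $p^{2^i}$. Moreover $T^j(x)=(1+jx)^{-1}x$, so $|T|=p^{k-1}$. Hence
\[\sol(\Gcal(X,r))=\lceil\log_2k\rceil=\lceil\log_2(\nu+1)\rceil.\]
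By Theorem \ref{thmB}, for $k>2^{F(\rho)}$ this group is not even a section of the permutation group of a finite square-free solution, if the latter group has rank at most $\rho$.
\end{example}

\begin{openquestions}\mbox{}
\begin{enumerate}
\item Let $(X,r)$ be finite and square-free. Is the solvable length of each finite image of $G(X,r)$ bounded in terms of the rank of that image?
\item Can one take $F(\rho)=O(\log\rho)$? Our use of the Nullstellensatz gives no explicit $F$.
\item What is the least nilpotency class of a $p$-group which can replace $P$ in Theorem \ref{thmA}? We have not optimised the bound $37$.
\end{enumerate}
\end{openquestions}

\end{document}
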